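\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\MH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[The uniaxial limit of the Beris-Edwards system]
{A short proof of the uniaxial limit of the Beris-Edwards system with
general Landau-de Gennes energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feng, Hong and Mei showed that strong solutions of the co-rotational
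Beris-Edwards system in $\R^3$ with four elastic constants converge smoothly
to the solution of the uniaxial system for as long as the latter exists. We
give a short, self-contained proof, which includes existence and uniqueness
for both systems. The bulk energy is the squared norm of a quadratic map, and
this turns the two systems into a single one with a Lagrange multiplier. All
estimates then come from one linear energy inequality and one ordinary
differential equation for the multiplier.
\end{abstract}

\maketitle

\section{Introduction}

Flows of nematic liquid crystals have two classical continuum descriptions.
The theory of Ericksen \cite{Er} and Leslie \cite{Le} is confined to uniaxial
states, while that of Beris and Edwards \cite{BE} uses de Gennes' $Q$-tensor
and admits biaxial states too. This paper concerns the theorem of Feng, Hong
and Mei \cite{FHM2} on the passage from biaxial to uniaxial flows in the large
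body limit.

Let $S_0$ be the space of symmetric traceless $3\times3$ matrices, with the
inner product $\langle X,Y\rangle=X_{ij}Y_{ij}$; repeated indices are summed.
Given $a,b,c>0$, the bulk energy density is
\[
f_B(Q)=-\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4[\tr(Q^2)]^2+\text{const},
\qquad \min_{S_0}f_B=0.
\]
It vanishes exactly on the manifold of uniaxial tensors
\[
S_*=\Big\{s_+\big(u\otimes u-\tfrac13I\big):u\in S^2\Big\},\qquad
s_+=\frac{b+\sqrt{b^2+24ac}}{4c}.
\]
The usual elastic energy with four constants is unbounded from below
\cite{BM}. As in \cite{FHM2}, we use the coercive density of Feng and Hong
\cite{FH},
\[
f_E(Q,\D Q)=\frac{\tilde L_1}2|\D Q|^2+\frac{L_2}2\p_jQ_{ij}\p_kQ_{ik}
+\frac{L_3}2\p_jQ_{ik}\p_kQ_{ij}+\frac{3L_4}{2s_+}L^{(4)},
\]
where $L^{(4)}=Q_{ln}Q_{kn}\p_lQ_{ij}\p_kQ_{ij}$ if $L_4\ge0$, and
$|Q|^2|\D Q|^2$ is subtracted from this expression if $L_4<0$. In both cases
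the last term of $f_E$ is non-negative. Throughout,
\[
\tilde L_1+L_3>0,\qquad 2\tilde L_1-L_3>0,\qquad
\tilde L_1+\tfrac53L_2+\tfrac16L_3>0.
\]
These inequalities make the sum of the first three terms a positive definite
quadratic form in $\D Q\in S_0^3$ (see \cite{LMT}, \cite{DG}). Hence, for some
$\alpha>0$,
\begin{equation}\label{A}
f_E(Q,\xi)=\tfrac12\langle A^{ij}(Q)\xi_j,\xi_i\rangle\ge\tfrac\alpha2|\xi|^2
\qquad(Q\in S_0,\ \xi\in S_0^3),
\end{equation}
where the linear maps $A^{ij}(Q)=A^{ji}(Q)^*$ of $S_0$ are polynomial in $Q$.
No other property of $f_E$ will be used. The molecular field and the
distortion stress are
\[
\MH=\p_i\big(A^{ij}(Q)\p_jQ\big)-\p_Qf_E(Q,\D Q),\qquad
\sigma_{ij}=-\langle\p_iQ,A^{jl}(Q)\p_lQ\rangle,
\]
with $\p_Q$ the gradient in $S_0$.

Put $(\D v)_{ij}=\p_jv_i$, $\Omega(v)=\frac12(\D v-\D v^T)$ and
$[X,Y]=XY-YX$. For $L>0$, the rescaled co-rotational Beris-Edwards system in
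$\R^3$ reads
\begin{equation}\label{RBE}
\begin{aligned}
\p_tv+v\cdot\D v-\Delta v+\D P&=\D\cdot([Q,\MH]+\sigma),\qquad \D\cdot v=0,\\
\p_tQ+v\cdot\D Q+[Q,\Omega(v)]&=\MH+L^{-1}g_B(Q),
\end{aligned}
\end{equation}
where $g_B(Q)=-\p_Qf_B(Q)=aQ+b(Q^2-\frac13|Q|^2I)-c|Q|^2Q$.

Fix $Q_e\in S_*$ and let $H^k_{Q_e}=Q_e+H^k(\R^3)$. A solution on $[0,T]$ is
\emph{strong} if
\[
Q-Q_e\in L^\infty H^2\cap L^2H^3,\qquad \p_tQ\in L^2H^1,\qquad
v\in L^\infty H^1\cap L^2H^2,
\]
where $L^rH^k=L^r(0,T;H^k(\R^3))$. We eliminate the pressure by the Leray
projection $\PP$. A strong solution then has $\p_tv\in L^2L^2$, and
$(Q-Q_e,v)\in C([0,T];H^2\times H^1)$. A solution on $[0,T)$ is strong if it
is so on each $[0,T']$ with $T'<T$. It is \emph{smooth} on a time interval if
$(Q-Q_e,v)$ is $C^\infty$ there with values in every $H^k$.

\begin{theorem}[Local existence]\label{thm1}
Let $L>0$ and $(Q_0,v_0)\in H^2_{Q_e}(\R^3;S_0)\times H^1(\R^3;\R^3)$ with
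$\D\cdot v_0=0$. Then \eqref{RBE} has a unique strong solution $(Q_L,v_L)$
with these data on a maximal interval $[0,T_L)$, and it is smooth on
$(0,T_L)$. If $T_L<\infty$, then $\|(\D Q_L,v_L)\|_{H^1}^2+\int f_B(Q_L)\,dx$
is unbounded on $[0,T_L)$.
\end{theorem}

At $Q=s_+(\Pi-\frac13I)\in S_*$, $\Pi=u\otimes u$, the tangent space is
$T_QS_*=\{u\otimes y+y\otimes u:y\perp u\}$. The orthogonal projection of
$\MH$ onto it is $H=\Pi\MH+\MH\Pi-2\Pi\MH\Pi$. The uniaxial Beris-Edwards
system, for $Q$ with values in $S_*$, is
\begin{equation}\label{UBE}
\begin{aligned}
\p_tv+v\cdot\D v-\Delta v+\D P&=\D\cdot([Q,H]+\sigma),\qquad \D\cdot v=0,\\
\p_tQ+v\cdot\D Q+[Q,\Omega(v)]&=H.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm2}
Let $(Q_0,v_0)\in H^2_{Q_e}(\R^3;S_*)\times H^1(\R^3;\R^3)$ with
$\D\cdot v_0=0$. Then \eqref{UBE} has a unique strong solution $(Q,v)$ with
these data on a maximal interval $[0,T^*)$, and it is smooth on $(0,T^*)$.
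If $T^*<\infty$, then for every $R>0$
\begin{equation}\label{conc}
\limsup_{t\uparrow T^*}\ \sup_{x_0\in\R^3}\int_{B_R(x_0)}
\big(|\D Q|^3+|v|^3\big)(x,t)\,dx\ge\varepsilon_0^3,
\end{equation}
where $\varepsilon_0>0$ depends only on the material constants.
\end{theorem}

The limit $L\to0$ was studied for minimizers by Majumdar and Zarnescu
\cite{MZ} and by Nguyen and Zarnescu \cite{NZ}. For flows with $L_4=0$ and
smooth data, Wang, Zhang and Zhang \cite{WZZ} derived the Ericksen-Leslie
system by a Hilbert expansion. The analogue of \eqref{RBE} for directors is
the Ginzburg-Landau approximation of Lin and Liu \cite{LL}. Its convergence up
to the maximal time is due to Hong, Li and Xin \cite{HLX}, and its smooth
convergence to Feng, Hong and Mei \cite{FHM1}. For $Q$-tensors, the main
result of \cite{FHM2} is the following.

\begin{theorem}\label{thm3}
Let $(Q_0,v_0)$, $(Q,v)$ and $T^*$ be as in Theorem \ref{thm2}, and let
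$(Q_L,v_L)$ be the solution of Theorem \ref{thm1} with the same data. For each
$T\in(0,T^*)$ there is $L_T>0$ such that $T_L>T$ whenever $L\le L_T$. As
$L\to0$,
\begin{align}
(\D Q_L,v_L)&\to(\D Q,v)\quad\text{in }
L^\infty(0,T;L^2(\R^3))\cap L^2(0,T;H^1(\R^3)),\label{con1}\\
(\D Q_L,v_L)&\to(\D Q,v)\quad\text{in }C^j([\tau,T];H^k(\R^3))\label{con2}
\end{align}
for all $j,k\ge0$ and $\tau\in(0,T)$.
\end{theorem}

By the Sobolev embedding, \eqref{con2} contains the convergence in
$C^\infty(\tau,T;C^\infty_{loc}(\R^3))$ stated in \cite{FHM2}.

The proof in \cite{FHM2} conjugates the equation by a rotation that makes
$Q_L$ block diagonal. It estimates $L^{-1/2}(Q_L-\pi(Q_L))$ order by order,
$\pi$ being the nearest point projection onto $S_*$. The estimates are closed
by local smallness in $L^3$, which calls for cut-off functions and pressure
bounds, and Theorem \ref{thm1} needs a separate iteration. Our proof of
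Theorem \ref{thm3} uses none of these devices. It has three steps.

The first step is algebraic. For a suitable Euclidean norm,
\begin{equation}\label{Phi}
f_B=\tfrac12|\Phi|_*^2,\qquad
\Phi(Q):=\big(Q+\tfrac{s_+}3I\big)\big(Q-\tfrac{2s_+}3I\big).
\end{equation}
With $\lambda=\Phi(Q)/L$ as a new unknown, the singular term becomes
$-\Phi'(Q)^*\lambda$, and $L$ survives only in the constraint
$L\lambda=\Phi(Q)$. The case $L=0$ is \eqref{UBE}.

The second step is an energy inequality for the principal part of the new
system (Lemma \ref{linear}), in which the constraint has a good sign for every
$L\ge0$. We apply it to differences of solutions and to their spatial
derivatives. Time derivatives are controlled by a damped ordinary differential
equation for $\lambda$.

The third step reaches any $T<T^*$. While the $H^1$ energy of $(\D Q_L,v_L)$
is below a threshold, it grows at a bounded rate. Its time averages are
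controlled by the limit solution, so it never reaches the threshold.

\begin{remark}
Several ingredients are borrowed. The minimal polynomial $\Phi$, and tensors
built from $\Phi(Q_L)/L$, were used in \cite{NZ} for the static one-constant
problem. Treating the Ginzburg-Landau penalty as a multiplier, so that the
penalized and constrained problems form one system, is the saddle point
formulation of \cite{BGG}. Uniform bounds for that multiplier appear in the
recent work \cite{FGHHW} on the stochastic Ericksen-Leslie system. The
cancellation \eqref{cancel} and the use of Friedrichs' scheme for this system
are in Paicu and Zarnescu \cite{PZ}. Constructing the constrained flow from
uniform Sobolev bounds follows \cite{HLX}, \cite{FHM2} and, in spirit,
Klainerman and Majda \cite{KM}.
\end{remark}

\begin{remark}
In \cite{FHM2} the concentration \eqref{conc} is phrased at a singular point.
The argument given there continues the solution under smallness on all balls
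of a fixed radius. This is \eqref{conc}, and it is the form we prove. Theorem
\ref{thm3} uses only the maximality of $T^*$.
\end{remark}

Section 2 contains the a-priori estimates. Theorems \ref{thm2} and \ref{thm3}
are proved in Sections 3 and 4. Section 5, which relies only on Section 2,
proves Theorem \ref{thm1}.

\section{A-priori estimates}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of
$L^2(\R^3)$, $\|\cdot\|_k$ for the norm of $H^k(\R^3)$, and $\p^\gamma$ for
spatial derivatives. All constants may depend on the material constants. We
use the embeddings $H^{3/4}\subset L^4$, $H^{7/4}\subset L^\infty$ and the
inequalities
\begin{equation}\label{GN}
\|g\|_{L^4}\le C\|g\|^{\frac14}\|\D g\|^{\frac34},\qquad
\|g\|_{L^\infty}\le C\|\D g\|^{\frac12}\|\D^2g\|^{\frac12}
\le C\|g\|^{\frac14}\|\D^2g\|^{\frac34},
\end{equation}
valid for $g\in H^1$ and $g\in H^2$ respectively.

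\subsection{Properties of the bulk density}
Let $Y^\circ=Y-\frac13(\tr Y)I$. Since $2cs_+>b$,
\[
|Y|_*^2=\frac b{s_+}|Y^\circ|^2+\frac{3cs_+-b}{6s_+}(\tr Y)^2
\]
defines a Euclidean norm on the space $\Sym$ of symmetric $3\times3$ matrices.
We regard $\Phi$ in \eqref{Phi} as a map $S_0\to\Sym$. Adjoints, and norms and
inner products of $\Sym$-valued functions, refer to $|\cdot|_*$. Define linear
maps $B=\Phi'(Q):S_0\to\Sym$ and $\Gamma=\Gamma(Q):\Sym\to\R^{3\times3}$ by
\[
BX=QX+XQ-\tfrac{s_+}3X,\qquad
\Gamma Y=\Big(\big(Q+\tfrac{s_+}3I\big)Y-\tfrac12(\tr Y)Q\Big)^\circ.
\]
The map $\Gamma$ accounts for the fact that $\Phi$ has six components while
$S_*$ has codimension three.

\begin{lemma}\label{algebra}
\textup{(i)} On $S_0$ we have $f_B=\frac12|\Phi|_*^2$, $g_B=-B^*\Phi$ and
$\Gamma\Phi=0$. The zero set of $\Phi$ is $S_*$.

\textup{(ii)} For $Q\in S_*$ we have $\ker B=T_QS_*$ and $\ran B=\ker\Gamma$.

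\textup{(iii)} There are $\delta,\kappa>0$ such that
$K:=BB^*+\Gamma^*\Gamma\ge\kappa$ on the compact set
$\cN:=\{Q\in S_0:|\Phi(Q)|_*\le\delta\}$.
\end{lemma}

\begin{proof}
(i) By the Cayley-Hamilton theorem, $Q^3=\frac12|Q|^2Q+(\det Q)I$ on $S_0$.
Thus $\tr Q^4=\frac12|Q|^4$, and
\[
|\Phi^\circ|^2=\tfrac16|Q|^4-\tfrac23s_+\tr Q^3+\tfrac19s_+^2|Q|^2,\qquad
\tr\Phi=|Q|^2-\tfrac23s_+^2.
\]
As $2cs_+^2=3a+bs_+$, it follows that $\frac12|\Phi|_*^2-f_B$ is constant. A
traceless $Q$ has $\Phi(Q)=0$ exactly when its eigenvalues are
$-\frac{s_+}3,-\frac{s_+}3,\frac{2s_+}3$, that is, when $Q\in S_*$. So both
functions have minimum zero, and they agree. Differentiation gives
$g_B=-B^*\Phi$. Finally,
$(Q+\frac{s_+}3I)\Phi=Q^3-\frac13s_+^2Q-\frac2{27}s_+^3I$ differs from
$\frac12(\tr\Phi)Q$ by a multiple of $I$, so $\Gamma\Phi=0$.

(ii) Choose an orthonormal basis whose third vector is $u$. In block form,
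\[
B\begin{pmatrix}X'&y\\y^T&-\tr X'\end{pmatrix}
=-s_+\begin{pmatrix}X'&0\\0&\tr X'\end{pmatrix},\qquad
\Gamma Y=s_+\Big(\Pi\big(Y-\tfrac12(\tr Y)I\big)\Big)^\circ.
\]
The first formula gives $\ker B=T_QS_*$. A matrix of rank at most one is a
multiple of $I$ only if it is zero. Hence $\Gamma Y=0$ means $Y_{13}=Y_{23}=0$
and $Y_{33}=Y_{11}+Y_{22}$, which describes $\ran B$.

(iii) By (ii), $\ker B^*\cap\ker\Gamma=\{0\}$ on $S_*$, so $K$ is positive
definite there. The compact sets $\{|\Phi|_*\le\delta\}$ decrease to $S_*$ as
$\delta\downarrow0$.
\end{proof}

\subsection{One system for all $L\ge0$}
Consider the following system for $Q,h\in S_0$, $\lambda\in\Sym$ and a
divergence free field $v$:
\begin{subequations}\label{S}
\begin{align}
\p_tQ+[Q,\Omega(v)]&=h,\label{Sa}\\
h&=A^{ij}\p_i\p_jQ-B^*\lambda+R_1,\label{Sb}\\
\p_tv-\Delta v&=\PP\,\D\cdot([Q,h]+R_2),\label{Sc}\\
L\lambda&=\Phi(Q),\qquad\Gamma\lambda=0.\label{Sd}
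\end{align}
\end{subequations}
Here $A^{ij},B,\Gamma$ are evaluated at $Q(x,t)$, and
\[
R_1=(\p_iA^{ij})\p_jQ-\p_Qf_E-v\cdot\D Q,\qquad
R_2=\sigma-v\otimes v+[Q,v\cdot\D Q].
\]
Thus \eqref{Sb} says that $h+v\cdot\D Q=\MH-B^*\lambda$.

For $L>0$, \eqref{S} is equivalent to \eqref{RBE}, by Lemma \ref{algebra}(i)
and $[Q,g_B(Q)]=0$. For $L=0$ it is equivalent to \eqref{UBE}. Indeed, $Q$
then takes values in $S_*$, so $h+v\cdot\D Q$ is tangent to $S_*$ by
\eqref{Sa}. By Lemma \ref{algebra}(ii), $B^*$ maps $\ker\Gamma$ bijectively
onto the normal space. So the tangential part of \eqref{Sb} is
$h+v\cdot\D Q=H$, and its normal part merely defines
\begin{equation}\label{lambda0}
\lambda=K^{-1}B\MH\qquad(L=0).
\end{equation}

For the heat operator $\Box=\p_t-\alpha\Delta$, the constraint \eqref{Sd}
gives
\begin{equation}\label{Se}
L\Box\lambda=\Box\Phi(Q)=B\Box Q+R_3,\qquad R_3=-2\alpha\,\p_iQ\,\p_iQ.
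\end{equation}
We group the unknowns according to their order:
\[
U=(\D Q,v),\qquad Z=(\D U,\ \p_tQ,\ h,\ \lambda,\ U\otimes U).
\]
Let $p(Q)$ stand for any linear map that depends polynomially on $Q$. Each
$R_i$ has the form $p(Q)(U\otimes U)$. All terms of \eqref{Sa} and \eqref{Sb},
as well as $[Q,h]$, $B\Box Q$ and $\Gamma\lambda$, have the form $p(Q)Z$.

We shall work on time intervals on which
\begin{equation}\label{M}
\|U\|_1+\|\lambda\|\le M.
\end{equation}
By \eqref{GN}, \eqref{Sa} and \eqref{Sb}, this implies
\begin{equation}\label{M2}
\|Q\|_{L^\infty}+\|U\|_{L^4}+\|Z\|\le C(M).
\end{equation}
Two settings are treated together.
\begin{itemize}
\item[(U)] \emph{Uniform:} $0\le L\le1$ and $Q$ takes values in $\cN$.
Constants may depend on $M$, but not on $L$.
\item[(F)] \emph{Fixed $L$:} $L>0$, and $Q$ takes arbitrary values in $S_0$.
Constants may depend on $M$ and $L$.
\end{itemize}
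Setting (F) serves only for Theorem \ref{thm1}.

\subsection{The linear estimate}
The principal part of \eqref{S} and \eqref{Se} is the following linear system
for $q,\eta\in S_0$, $\mu\in\Sym$ and a divergence free field $w$:
\begin{subequations}\label{Lin}
\begin{align}
\p_tq+[Q,\Omega(w)]&=\eta+f_1,\label{La}\\
\eta&=A^{ij}\p_i\p_jq-B^*\mu+f_2,\label{Lb}\\
\p_tw-\Delta w&=\PP\,\D\cdot([Q,\eta]+f_3),\label{Lc}\\
L\Box\mu&=B\Box q+f_4,\qquad\Gamma\mu=f_5.\label{Ld}
\end{align}
\end{subequations}
We take $q,L\mu\in L^2H^3$ with time derivatives in $L^2H^1$, $w\in L^2H^2$,
and $\p_tw,\eta,\mu,f\in L^2L^2$, where $f=(f_1,\dots,f_5)$. Differences of
strong solutions have this regularity. Set
\[
\cE=\|w\|^2+(A^{ij}\p_jq,\p_iq)+L\|\mu\|^2,\qquad
\cD=\|(\D^2q,\D w,\p_tq,\eta,\mu)\|^2.
\]

\begin{lemma}\label{linear}
Let $Q$ be any function with
$\|Q\|_{L^\infty}+\|\D Q\|_{L^4}+\|\p_tQ\|\le C(M)$. In either setting,
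solutions of \eqref{Lin} satisfy
\begin{equation}\label{lin}
\cE'+C^{-1}\cD\le C\big(\cE+\|f\|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We multiply \eqref{Lb} by $\Box q=\p_tq-\alpha\Delta q$ and consider the terms
in turn. Since $Q$ and $\eta$ are symmetric,
\begin{equation}\label{cancel}
\langle[Q,\Omega(w)],\eta\rangle=\langle[Q,\eta],\D w\rangle.
\end{equation}
Pairing \eqref{La} with $\eta$ and \eqref{Lc} with $w$ therefore gives
\[
(\eta,\p_tq)=\|\eta\|^2+\frac12\frac d{dt}\|w\|^2+\|\D w\|^2
+(f_1,\eta)+(f_3,\D w),
\]
while $\alpha(\eta,\Delta q)\le\frac12\|\eta\|^2+\frac{\alpha^2}2\|\D^2q\|^2$.

For the elastic term, put $\cR=\int(|\p_tQ|+|\D Q|^2)|\D q|^2\,dx$. The
difference between $A^{ij}\p_i\p_jq$ and $\p_i(A^{ij}\p_jq)$ has norm at most
$C\cR^{1/2}$. By \eqref{A} and integration by parts,
\begin{align*}
(\p_i(A^{ij}\p_jq),\p_tq)&\le-\frac12\frac d{dt}(A^{ij}\p_jq,\p_iq)+C\cR,\\
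(\p_i(A^{ij}\p_jq),\Delta q)&=(\p_l(A^{ij}\p_jq),\p_l\p_iq)
\ge\alpha\|\D^2q\|^2-C\cR^{\frac12}\cD^{\frac12}.
\end{align*}
For the multiplier, \eqref{Ld} gives
\[
(B^*\mu,\Box q)=(\mu,L\Box\mu-f_4)
\ge\frac12\frac d{dt}\big(L\|\mu\|^2\big)-(\mu,f_4).
\]
Altogether,
\[
\cE'+\|\eta\|^2+2\|\D w\|^2+\alpha^2\|\D^2q\|^2
\le C\cR+C\big(\cR^{\frac12}+\|f\|\big)\cD^{\frac12}.
\]

Two components of $\cD$ are missing on the left. By \eqref{La},
$\|\p_tq\|\le C(\|\eta\|+\|\D w\|+\|f\|)$. In setting (U), Lemma
\ref{algebra}(iii), \eqref{Lb} and \eqref{Ld} give
\[
\kappa\|\mu\|^2\le\|B^*\mu\|^2+\|\Gamma\mu\|^2
\le C\big(\|\eta\|^2+\|\D^2q\|^2+\|f\|^2\big).
\]
Young's inequality now yields
\begin{equation}\label{lin2}
\cE'+C^{-1}\cD\le C\big(\cR+\|f\|^2\big).
\end{equation}
Since $\cN$ is compact, the constant in \eqref{lin2} does not even depend on
$M$. In setting (F) we use $\|\mu\|^2\le\cE/L$ instead, which adds $C\cE$ to
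the right side of \eqref{lin2}. In both settings
$\cR\le C\|\D q\|_{L^4}^2\le C\cE^{1/4}\cD^{3/4}$, and \eqref{lin} follows.
\end{proof}

\subsection{Differences and derivatives of solutions}

\begin{lemma}\label{stab}
Let $(Q_1,v_1)$ and $(Q_2,v_2)$ be strong solutions of \eqref{S} on $[0,T]$
with parameters $L,L'\ge0$. Suppose that they have the same initial data and
satisfy \eqref{M}.

\textup{(i)} If $L=L'$, they coincide.

\textup{(ii)} If $Q_1$ takes values in $\cN$, then
\[
\sup_{[0,T]}\|(Q_1-Q_2,U_1-U_2)\|^2+\int_0^T\|Z_1-Z_2\|^2dt
\le C\int_0^T\|\Box\Phi(Q_1)-\Box\Phi(Q_2)\|^2dt,
\]
where $C$ depends only on $M$ and an upper bound for $T$.
\end{lemma}

\begin{proof}
Let $(q,w,\eta,\mu)=(Q_1-Q_2,v_1-v_2,h_1-h_2,\lambda_1-\lambda_2)$. In case
(i) this solves \eqref{Lin} with $Q=Q_1$, and $f$ is a sum of terms
\[
(p(Q_1)-p(Q_2))Z_2\qquad\text{and}\qquad
p(Q_1)(U_1\otimes U_1-U_2\otimes U_2).
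\]
By \eqref{M2} and \eqref{GN}, their norms are at most
\[
C\big(\|q\|_{L^\infty}+\|(\D q,w)\|_{L^4}\big)
\le\epsilon\cD^{\frac12}+C_\epsilon\cE^{\frac12}
\]
for any $\epsilon>0$. Lemma \ref{linear}, in setting (F) if $L>0$ and (U) if
$L=0$, gives $\cE'+C^{-1}\cD\le C\cE$. As $\cE(0)=0$, this proves (i).

In case (ii) we subtract the two identities $\Box\Phi(Q)=B\Box Q+R_3$ of
\eqref{Se}. We obtain \eqref{Lin} \emph{with parameter zero}, with the same
terms in $f$ and the additional term $\Box\Phi(Q_2)-\Box\Phi(Q_1)$ in $f_4$.
Hence, in setting (U),
\[
\cE'+C^{-1}\cD\le C\cE+C\|\Box\Phi(Q_1)-\Box\Phi(Q_2)\|^2.
\]
Gronwall's inequality proves (ii), since $\|Z_1-Z_2\|^2\le C(\cD+\cE)$ and
$q(t)=\int_0^t\p_tq$.
\end{proof}

Let $E_k$ be the sum over $|\gamma|\le k$ of the energies $\cE$ of
\begin{equation}\label{deriv}
(q,w,\eta,\mu)=\p^\gamma(Q-Q_e,v,h,\lambda).
\end{equation}
It is comparable to $\|U\|_k^2+L\|\lambda\|_k^2$. In setting (U) there is
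$C_0\ge1$, depending only on the material constants, with
\begin{equation}\label{C0}
C_0^{-1}E_1\le\|U\|_1^2+L\|\lambda\|_1^2\le C_0E_1.
\end{equation}

\begin{lemma}\label{space}
In either setting, let a solution of \eqref{S} be smooth and satisfy \eqref{M}
on $(0,T]$. Then, with constants independent of $T$,
\begin{align}
E_1'+C^{-1}\|Z\|_1^2&\le C&&\text{on }(0,T],\label{E1}\\
\|U\|_k&\le C(k,\tau)&&\text{on }[\tau,T],\text{ for all }k\ge1,\ \tau>0.
\label{Hk}
\end{align}
\end{lemma}

\begin{proof}
Let $k\ge1$ and $r=\max\{k-1,1\}$, and suppose that $\|U\|_r\le C$ on
$(t_0,T]$. The chain rule and the Sobolev embedding give $\|p(Q)U\|_r\le C$
there. In particular $\|\Phi(Q)\|_k\le C$, because $\Phi(Q)=L\lambda$ and
$\D\Phi(Q)=B\D Q$.

For $|\gamma|\le k$, the functions \eqref{deriv} solve \eqref{Lin}. If
$\gamma=0$, then $f$ consists of the $R_i$, and $\|f\|\le C$. Otherwise $f$
consists of the terms
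\[
\p^\gamma(p(Q)Z)-p(Q)\p^\gamma Z\qquad\text{and}\qquad
p(Q)\p^\gamma(U\otimes U).
\]
Now $\D(p(Q))$ has the form $p(Q)U$, and $\D(U\otimes U)$ is bilinear in $U$
and $Z$. By Leibniz' rule,
\begin{equation}\label{f}
|f|+|\p^\gamma(U\otimes U)|\le C\sum_{|\beta|+|\beta'|\le k-1}
|\p^\beta(p(Q)U)|\,|\p^{\beta'}Z|,
\end{equation}
where finitely many polynomials $p$ occur. If $|\beta|<r$, we estimate both
factors in $L^4$. If $|\beta|=r$, then $k\ge2$ and $\beta'=0$, and we estimate
them in $L^2$ and $L^\infty$. Either way the product has norm at most
$C\|Z\|_{k-1/4}$. All components of $\p^\gamma Z$ other than
$\p^\gamma(U\otimes U)$ appear in $\cD$. Summing \eqref{lin} over $\gamma$, we
get
\[
E_k'+C^{-1}\|Z\|_k^2\le C\big(1+E_k+\|Z\|_{k-1/4}^2\big).
\]
By interpolation and \eqref{M2}, $\|Z\|_{k-1/4}\le\epsilon\|Z\|_k+C_\epsilon$.
Since $L\lambda=\Phi(Q)$, we also have
\[
E_k\le C\big(\|U\|_{k-1}\|U\|_{k+1}+\|\Phi(Q)\|_k\|\lambda\|_k\big)
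\le C(1+\|Z\|_k).
\]
Consequently
\[
E_k'+C^{-1}\big(\|Z\|_k^2+E_k^2\big)\le C\qquad\text{on }(t_0,T].
\]
For $k=1$ and $t_0=0$ this contains \eqref{E1}. For any $k$, comparison with
the supersolution $C+C/(t-t_0)$ gives $E_k(t)\le C+C/(t-t_0)$, whatever the
size of $E_k$ near $t_0$. Thus \eqref{Hk} follows by induction on $k$, with
$t_0=\tau/2$.
\end{proof}

It remains to estimate $\lambda$ at fixed times, and the time derivatives.

\begin{lemma}\label{time}
Consider a strong solution of \eqref{S} on $[0,T]$ in setting \textup{(U)},
with $L>0$.

\textup{(i)} With $C$ depending only on the material constants,
\[
\sup_{[0,T]}\|\lambda\|\le\|\lambda(0)\|
+C\sup_{[0,T]}\big(\|U\|_1+\|U\|_1^2\big).
\]

\textup{(ii)} If the solution is smooth on $(0,T]$ and satisfies \eqref{M},
then for all $j,k\ge0$ and $\tau>0$,
\[
\|\p_t^j(U,\p_tQ,\lambda)\|_k\le C(M,j,k,\tau)\qquad\text{on }[\tau,T].
\]
\end{lemma}

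\begin{proof}
By \eqref{Sa} and \eqref{Sb},
\begin{equation}\label{W}
\p_tQ=W-B^*\lambda,\qquad W:=A^{ij}\p_i\p_jQ-[Q,\Omega(v)]+R_1,
\end{equation}
and $W$ involves only $Q$, $U$ and $\D U$. Since $L\p_t\lambda=B\p_tQ$ and
$\Gamma\lambda=0$,
\begin{equation}\label{relax}
L\p_t\lambda+K\lambda=BW.
\end{equation}
Any solution of $L\p_ty+Ky=g$ satisfies
$\frac L2\frac d{dt}\|y\|^2+\kappa\|y\|^2\le\|g\|\|y\|$, and hence
\begin{equation}\label{damp}
\|y(t)\|\le e^{-\kappa(t-t_0)/L}\|y(t_0)\|+\kappa^{-1}\sup_{[t_0,t]}\|g\|.
\end{equation}
With $y=\lambda$ and $t_0=0$, this is (i).

For (ii), call a function \emph{controlled} if its $H^k$ norm on $[\tau,T]$ is
bounded in terms of $M,k,\tau$, for all $k$ and $\tau>0$. We show by induction
on $j$ that $\p_t^iU$ is controlled for $i\le j$, and $\p_t^i(\p_tQ,\lambda)$
for $i<j$. The case $j=0$ is \eqref{Hk}.

Assume the claim for $j$. Then $\p_t^jW$, $\p_t^j(BW)$ and $\p_t^j\Phi(Q)$ are
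controlled, and $\p_t^i\p^\beta K$ is uniformly bounded on
$\R^3\times[\tau,T]$ for $i\le j$. Let $y=\p_t^j\p^\gamma\lambda$.
Differentiating \eqref{relax} gives $L\p_ty+Ky=g$. The only derivatives of
$\lambda$ in $g$ are $\p_t^i\p^\beta\lambda$ with $i<j$, or with $i=j$ and
$|\beta|<|\gamma|$. By an inner induction on $|\gamma|$, we may assume that
$\|g\|\le C$ on $[\tau/2,T]$. On that interval we also have
$L\|y\|=\|\p_t^j\p^\gamma\Phi(Q)\|\le C$. So \eqref{damp} with $t_0=\tau/2$
gives
\[
\|y(t)\|\le CL^{-1}e^{-\kappa\tau/(2L)}+C\le C(1+\tau^{-1})
\qquad(\tau\le t\le T).
\]
Thus $\p_t^j\lambda$ is controlled. Then so are $\p_t^{j+1}Q$ by \eqref{W},
$\p_t^jh$ by \eqref{Sa}, and $\p_t^{j+1}v$ by \eqref{Sc}. This is the claim
for $j+1$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Let $(Q_0,v_0)$ be as in Theorem \ref{thm2}, and let $(Q_L,v_L)$ be the
solutions given by Theorem \ref{thm1}. Note that $\lambda_L(0)=0$. Choose any
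$m\ge\|(\D Q_0,v_0)\|_1$, and let $t_L$ be the supremum of the times $t<T_L$
such that
\begin{equation}\label{stop}
\|U_L\|_1^2\le C_0(C_0m^2+2)\quad\text{and}\quad
\|\Phi(Q_L)\|_{L^\infty}\le\delta\qquad\text{on }[0,t].
\end{equation}
Both inequalities are strict at time zero, so $t_L>0$. We write $E_{1,L}$ for
the energy $E_1$ of $(Q_L,v_L)$.

\begin{prop}\label{uniform}
There are positive constants $M,\theta,C$ and $L_*\le1$, depending only on
$m$, such that the following holds for $L\le L_*$.

\textup{(i)} The bound \eqref{M} holds on $[0,t_L)$. If $t_L<\infty$, then
$t_L<T_L$ and $E_{1,L}(t_L)\ge C_0m^2+2$.

\textup{(ii)} We have $t_L>\theta$, and for finite times $0\le t'\le t\le t_L$,
\begin{equation}\label{growth}
E_{1,L}(t)+C^{-1}\int_{t'}^t\|Z_L\|_1^2\le E_{1,L}(t')+\frac{t-t'}\theta.
\end{equation}

\textup{(iii)} For every $T<\infty$,
$\int_0^{\min\{T,t_L\}}\|\Box\Phi(Q_L)\|^2dt\to0$ as $L\to0$.
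\end{prop}

\begin{proof}
On $[0,t_L)$ we are in setting (U), and Lemma \ref{time}(i) gives \eqref{M}.
In particular $\|\Phi(Q_L)\|\le ML$. If $t_L<\infty$, the last assertion of
Theorem \ref{thm1} therefore excludes $t_L=T_L$. Moreover
$\|\D^2\Phi(Q_L)\|\le C$, so \eqref{GN} gives
\[
\|\Phi(Q_L)\|_{L^\infty}\le CL^{1/4}\le\delta/2
\]
for $L\le L_*$. By continuity, the first inequality in \eqref{stop} must be an
equality at a finite $t_L$. With \eqref{C0}, this proves (i).

Integrating \eqref{E1} gives \eqref{growth}, as $E_{1,L}$ is continuous on
$[0,T_L)$. Since $E_{1,L}(0)\le C_0m^2$, (i) and \eqref{growth} imply
$t_L\ge2\theta$.

By \eqref{Se} and \eqref{M2}, $\|\Box\Phi(Q_L)\|\le C$ on $(0,t_L)$. By Lemma
\ref{time}(ii), $\|\Box\Phi(Q_L)\|=L\|\Box\lambda_L\|\le C(\tau)L$ on
$[\tau,t_L)$. The integral in (iii) is thus at most $C\tau+C(\tau)TL^2$, for
any $\tau>0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
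Uniqueness is Lemma \ref{stab}(i); note that strong solutions of \eqref{UBE}
satisfy \eqref{M} for some $M$, by \eqref{lambda0}.

For existence we work on $[0,\theta]$. By Lemma \ref{stab}(ii) and Proposition
\ref{uniform}(iii), as $L\to0$ the family $(Q_L-Q_e,U_L)$ is Cauchy in
$C([0,\theta];L^2)$ and $Z_L$ is Cauchy in $L^2L^2$. By \eqref{GN}, $Q_L$
converges uniformly. Hence every term $p(Q_L)Z_L$ converges in $L^2L^2$, and
the limit solves \eqref{S} with $L=0$. It is strong by \eqref{M} and
\eqref{growth}, and smooth on $(0,\theta]$ by Lemma \ref{time}(ii). Since
$\theta$ depends only on $m$, restarting the construction and using uniqueness
gives a maximal solution. It is smooth on $(0,T^*)$, and $\|U\|_1$ is
unbounded if $T^*<\infty$.

Suppose now that $T^*<\infty$ and that \eqref{conc} fails for some $R$. Cover
$\R^3$ by balls of radius $R$ with bounded overlap. The H\"older and Sobolev
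inequalities on each ball give, for all $t$ near $T^*$,
\begin{equation}\label{cover}
\big\||U||g|\big\|^2\le C\varepsilon_0^2\big(\|\D g\|^2+R^{-2}\|g\|^2\big)
\qquad(g\in H^1).
\end{equation}
Here and below, $C$ depends only on the material constants. Apply \eqref{lin2}
to \eqref{deriv} with $|\gamma|\le1$. For $\gamma=0$ we have
$\cR+\|f\|^2\le C\|Z\|^2$. For $|\gamma|=1$, the right side of \eqref{f} is at
most $C|U||Z|$, and an integration by parts gives
\[
\cR\le C\int|Z|\,\p_iU\cdot\p_iU\,dx\le C\int|U||Z||\D Z|\,dx.
\]
Therefore $E_1'+C^{-1}\|Z\|_1^2\le C\||U||Z|\|^2+C\|Z\|^2$. If $\varepsilon_0$
is small, \eqref{cover} with $g=Z$ yields $E_1'\le C(1+R^{-2})\|Z\|^2$.
Finally $|Z|\le C(|\D U|+|U|^2)$ by \eqref{lambda0}, so \eqref{cover} with
$g=U$ gives $\|Z\|^2\le C(1+R^{-2})E_1$. By Gronwall's inequality $E_1$ stays
bounded up to $T^*$, a contradiction.
\end{proof}

\section{Smooth convergence}

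\begin{proof}[\bf Proof of Theorem \ref{thm3}]
Fix $T<T^*$ and apply Proposition \ref{uniform} with
$m=\max_{[0,T]}\|U\|_1$, where $U=(\D Q,v)$. By \eqref{lambda0}, $(Q,v)$ also
satisfies \eqref{M} on $[0,T]$, after enlarging $M$. Put $t_L'=\min\{T,t_L\}$.
Since $\Phi(Q)=0$, Lemma \ref{stab}(ii) and Proposition \ref{uniform}(iii)
show that
\begin{equation}\label{close}
\sup_{[0,t_L']}\|U_L-U\|^2
+\int_0^{t_L'}\big(\|U_L-U\|_1^2+L\|\lambda_L\|_1^2\big)\,dt\to0
\qquad\text{as }L\to0.
\end{equation}
For the last term we used that $\int_0^{t_L'}\|Z_L\|_1^2\,dt$ is bounded, by
\eqref{growth}.

Suppose that $t_L\le T$ along a sequence $L\to0$. Take $t=t_L$ in
\eqref{growth} and average over $t'\in[t_L-\theta,t_L]$. Using Proposition
\ref{uniform}(i), \eqref{C0} and \eqref{close}, we find
\begin{align*}
C_0m^2+2\le E_{1,L}(t_L)
&\le1+\frac{C_0}\theta\int_{t_L-\theta}^{t_L}
\big(\|U_L\|_1^2+L\|\lambda_L\|_1^2\big)\,dt\\
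&\le1+C_0m^2+o(1),
\end{align*}
which is impossible. Hence $T<t_L\le T_L$ for all small $L$, and \eqref{close}
gives \eqref{con1}.

By Lemma \ref{time}(ii), $U_L-U$ is bounded in $H^k(\R^3\times(\tau,T))$ for
every $k$, and it tends to zero in $L^2(\R^3\times(\tau,T))$. By interpolation
it tends to zero in each of these spaces. The Sobolev embedding in time gives
\eqref{con2}.
\end{proof}

\section{Appendix: Local existence and proof of Theorem \ref{thm1}}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
We fix $L>0$ and work in setting (F). Since $\Phi(Q_e)=0$, every strong
solution on a compact interval satisfies \eqref{M} for some $M$. Uniqueness is
thus Lemma \ref{stab}(i).

Let $J_n$ be the orthogonal projection of $L^2$ onto the functions with
Fourier transform supported in the ball of radius $n$. Set $\lambda=\Phi(Q)/L$
and consider
\begin{align*}
\p_tQ+J_n[Q,\Omega(v)]&=h,\qquad
h=J_n\big(A^{ij}\p_i\p_jQ-B^*\lambda+R_1\big),\\
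\p_tv-\Delta v&=J_n\PP\,\D\cdot([Q,h]+R_2),
\end{align*}
with data $(Q_e+J_n(Q_0-Q_e),J_nv_0)$. This is an ordinary differential
equation for $(Q-Q_e,v)$ in $J_nL^2$, whose right side is a continuous
polynomial map. It has a smooth local solution $(Q_n,v_n)$, and
$\D\cdot v_n=0$.

Lemmas \ref{linear} and \ref{space} apply to these solutions, with constants
independent of $n$. Indeed, in setting (F) the equations
\eqref{La}--\eqref{Lc} were paired with $\eta$, $\Box q$ and $w$, and these
functions are fixed by $J_n$. The bound for $\|\p_tq\|$ and \eqref{M2} persist
because $J_n$ has norm one, and \eqref{Sd}, \eqref{Se} are unchanged.

Let $\bar E$ be an upper bound for the energy $E_1$ of $(Q_0,v_0)$. It can be
chosen in terms of $L$ and a bound for
$\|(\D Q_0,v_0)\|_1^2+\int f_B(Q_0)\,dx$. For large $n$, the approximate
solution has $E_1(0)\le\bar E+1$. As long as $E_1\le\bar E+2$, the bound
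\eqref{M} holds with $M=M(L,\bar E)$. Then $E_1'\le C$ by \eqref{E1}, and
$\|\p_tQ_n\|\le C$ by \eqref{M2}. Hence $(Q_n,v_n)$ exists and satisfies
$E_1\le\bar E+2$ on an interval $[0,T]$ with $T=T(L,\bar E)>0$.

On this interval $Q_n-Q_e$ is bounded in $L^\infty H^2$, $v_n$ in
$L^\infty H^1$ and $Z_n$ in $L^2H^1$. By the equations, $\p_tU_n$ is bounded
in $L^2L^2$. By the theorems of Rellich and Arzel\`a-Ascoli, along a
subsequence $Q_n$ converges locally uniformly, $U_n$ converges in
$C([0,T];L^4_{loc})$, and $Z_n$ converges weakly in $L^2H^1$. So
$J_n(p(Q_n)Z_n)\rightharpoonup p(Q)Z$ in $L^2L^2$ for each $p$, and the limit
is a strong solution of \eqref{RBE} with data $(Q_0,v_0)$. It inherits
\eqref{Hk}. As $L$ is fixed, \eqref{RBE} expresses time derivatives through
spatial ones, so the solution is smooth on $(0,T]$.

Since $T$ depends only on $L$ and $\bar E$, restarting the construction and
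using uniqueness gives the maximal solution, its smoothness on $(0,T_L)$, and
the last assertion of the theorem.
\end{proof}

\end{document}
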